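# A Lie model for all functors on free groups with finite-dimensional values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell proved that pro-polynomial functors on the category of finitely generated free groups are equivalent, over ℚ, to right modules over the PROP of the Lie operad. We prove such an equivalence for every locally finite variety of groups; Powell's theorem is the case of the trivial variety. We show that these equivalences together describe all functors with finite-dimensional values, with no polynomiality hypothesis. As an application, we classify the simple functors with finite-dimensional values and determine their growth.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero and functors take values in $k$-vector spaces. Let $F_n$ be the free group on $a_1,\dots,a_n$, and let $\mathbf{gr}$ be the category of these groups. For a linear category $\mathcal C$, write $\operatorname{Fun}(\mathcal C)$ for the category of linear functors from $\mathcal C$ to vector spaces. We call its objects modules.

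### Known results

Powell [P2, Theorem 1] proved, over ℚ, that pro-polynomial functors on $\mathbf{gr}$ are equivalent to right modules over the PROP $\mathbf{Cat}\,\mathfrak{Lie}$. In [P1] he proved that analytic contravariant functors are equivalent to left modules.

Arone [A] generalized the polynomial theory to functors with values in any stable ∞-category. An earlier integral description of polynomial functors, by non-linear Mackey functors, is due to Hartl, Pirashvili and Vespa [HPV]. Katada [K] extended Powell's adjunction to the category of Jacobi diagrams in handlebodies. The equivalences in these works concern polynomial functors and their limits or colimits.

For an *additive* source category, more is known. Djament, Touzé and Vespa [DTV] showed that, over an algebraically closed field, a simple functor with finite-dimensional values is the tensor product of a polynomial functor and a functor factoring through a category with finite Hom sets. Djament and Gaujal [DG] classified the simple functors over finite rings in cross characteristic and described their dimension functions. On $\mathbf{gr}$, these results apply to functors that factor through abelianization.

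To my knowledge, no description of general functors on $\mathbf{gr}$ with finite-dimensional values, or of the simple ones, was known.

### Degree relative to a variety

Let $\mathfrak V$ be a locally finite variety of groups. Its free groups $B_n=F_n/V_n$ are finite. Let
$$\mathcal J^d(m,n)\subset k[\operatorname{Hom}(F_m,F_n)]=k[F_n^m]$$
be the $d$-th power of the kernel of the algebra map $k[F_n^m]\to k[B_n^m]$. These spaces form an ideal $\mathcal J^d$ of $k\mathbf{gr}$ (see §3).

A functor of either variance has **$\mathfrak V$-degree at most $d$** if $\mathcal J^{d+1}$ acts on it by zero. Following Powell, we define two categories.

- $\mathcal F^{\mathfrak V}_{\rm pro}$ consists of towers $\cdots\to N_1\to N_0$ of covariant functors whose maps induce isomorphisms $N_{d+1}/\mathcal J^{d+1}N_{d+1}\cong N_d$.
- $\mathcal F^{\mathfrak V}_{\omega}$ consists of the contravariant functors that are unions of subfunctors of finite $\mathfrak V$-degree.

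For the trivial variety, $\mathfrak V$-degree is the usual polynomial degree [P2, §§3, 5]. We then get Powell's pro-polynomial and analytic categories.

### The Lie category

Suppose a finite group $\Delta$ acts on a Lie algebra $\mathfrak g$. For a finite group $\Gamma$ and $s\ge0$, put
$$C_{\Gamma,s}(\Delta,\mathfrak g)=\bigoplus_{\phi\in\operatorname{Hom}(\Gamma,\Delta)}U\mathfrak g\otimes_{U(\mathfrak g^\phi)}\mathfrak g^{\otimes s}.$$
Here $\mathfrak g^\phi$ is the subalgebra fixed by $\phi(\Gamma)$, acting on $\mathfrak g^{\otimes s}$ by the adjoint action. We write pure tensors as $[\phi;u;y_1,\dots,y_s]$.

Let $\mathfrak l(\Delta,t)$ be the free Lie algebra on the free $\Delta$-set $\{\delta x_i:\delta\in\Delta,\ 1\le i\le t\}$. It is $\mathbb N^t$-graded. Define a linear category $\mathbf L$ with objects $(\Gamma,s)$ by
$$\mathbf L\big((\Gamma,s),(\Delta,t)\big)=\text{the part of multidegree }(1,\dots,1)\text{ of }C_{\Gamma,s}\big(\Delta,\mathfrak l(\Delta,t)\big).$$
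These spaces are finite-dimensional. Composition is
$$[\psi;v;z_1,\dots,z_t]\circ[\phi;u;y_1,\dots,y_s]=[\psi\phi;\,v\,h(u);\,h(y_1),\dots,h(y_s)],\tag{1}$$
where $h$ is the substitution $\delta x_i\mapsto\psi(\delta)z_i$. We show in §2 that this is well defined and associative.

Let $\mathbf L_{\mathfrak V}$ be the full subcategory on the objects $(B_n,s)$. For the trivial variety we have $\mathfrak g^\phi=\mathfrak g$, so $\mathbf L_{\mathfrak V}\simeq(\mathbf{Cat}\,\mathfrak{Lie})^{\rm op}$.

### New results

**Theorem A.** *For every locally finite variety $\mathfrak V$ there are equivalences*
$$\mathcal F^{\mathfrak V}_{\rm pro}\simeq\operatorname{Fun}(\mathbf L_{\mathfrak V}),\qquad \mathcal F^{\mathfrak V}_{\omega}\simeq\operatorname{Fun}(\mathbf L_{\mathfrak V}^{\rm op}).$$
*In both, functors of $\mathfrak V$-degree at most $d$ correspond to modules that vanish on all $(B_n,s)$ with $s>d$.*

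For the trivial variety, this is Theorems 1 and 2 of [P2].

Let $\mathfrak V_m$ be the variety generated by the symmetric group $\mathfrak S_m$. It is locally finite by Birkhoff's theorem [N], and every finite group lies in some $\mathfrak V_m$. The projections between relatively free groups give full functors $\mathbf L_{\mathfrak V_{m+1}}\to\mathbf L_{\mathfrak V_m}$ preserving the labels $(n,s)$ (see §4). Let $\widehat{\mathbf L}$ be the inverse limit. A module over $\widehat{\mathbf L}^{\rm op}$ is **smooth** if it is a union of submodules, each factoring through some $\mathbf L^{\rm op}_{\mathfrak V_m}$.

**Theorem B.**

1. *Let $M$ be a contravariant functor with $\dim M(F_{r+1})<\infty$. Every element of $M(F_r)$ generates a subfunctor of finite $\mathfrak V_m$-degree for some $m$.*
2. *A contravariant functor with finite-dimensional values is the union of its subfunctors of finite $\mathfrak V_m$-degree, as $m$ varies. A covariant functor with finite-dimensional values is the inverse limit of its quotients of this kind.*
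3. *The category of contravariant functors that are unions of subfunctors with finite-dimensional values is equivalent to the category of smooth $\widehat{\mathbf L}^{\rm op}$-modules.*

To describe the simple functors, put
$$D_{\Gamma,s}(F)=\bigoplus_{\psi:F\twoheadrightarrow\Gamma}H^1(F;k\Gamma_\psi)^{\otimes s},\qquad W_{\Gamma,s}=(\Gamma\wr\mathfrak S_s)\rtimes\operatorname{Aut}\Gamma,$$
where $F$ acts on $k\Gamma_\psi$ by left multiplication through $\psi$. A homomorphism $f$ acts on the summand $\psi$ by $f^*$ if $\psi f$ is onto, and by zero otherwise. The group $W_{\Gamma,s}$ acts by right translations on the copies of $k\Gamma$, by permuting tensor factors, and by transport along automorphisms of $\Gamma$. For a simple right $kW_{\Gamma,s}$-module $\rho$, set
$$D(\Gamma,s,\rho)=\rho\otimes_{W_{\Gamma,s}}D_{\Gamma,s}.$$

**Theorem C.**

1. *$D(\Gamma,s,\rho)$ has a unique simple subfunctor $S(\Gamma,s,\rho)$. This gives a bijection from isomorphism classes of triples $(\Gamma,s,\rho)$ to isomorphism classes of simple contravariant functors with finite-dimensional values.*
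2. *As $n\to\infty$,*
$$\dim S(\Gamma,s,\rho)(F_n)\sim\frac{\dim\rho}{s!\,|\operatorname{Aut}\Gamma|}\,n^s|\Gamma|^n.$$
3. *A finitely generated contravariant functor $M$ with finite-dimensional values has finite length. There are polynomials $p_1,\dots,p_J$ such that $\dim M(F_n)=\sum_{j=1}^Jp_j(n)j^n$ for all $n\ge0$.*

Duality gives the covariant classification. The simple functors covered by Powell's theorem are those with $\Gamma=1$.

**Sources of ideas.** The strategy of finding projective generators inside enveloping algebras is Powell's. The use of $U\mathfrak g\rtimes\Delta$ is suggested by the Cartier–Gabriel–Kostant theorem. Lemma 3.1 is the Levi decomposition of a relative Mal'cev completion (compare [H]). Section 4 uses Burnside's trace argument, and its passage from a functor to an ideal of finite codimension is in the spirit of [DTV]. The treatment of finite quotients in §5 is a non-abelian counterpart of that in [DG].

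## 2. Realizing $\mathbf L$ by functors

A cocommutative Hopf algebra $H$ defines a contravariant functor $\Phi H$ with $\Phi H(F_n)=H^{\otimes n}$ [P2, §2]. A homomorphism $F_m\to F_n$ is a list of $m$ words. It acts by evaluating these words, using the coproduct for repeated letters, the counit for absent letters and the antipode for inverses. In particular, $\Phi(kG)=k[\operatorname{Hom}(-,G)]$.

Put $E(\Delta,\mathfrak g)=\Phi(U\mathfrak g\rtimes\Delta)$. Let $Q_{\Gamma,s}$ be the summand of multidegree $(1,\dots,1)$ of $E(\Gamma,\mathfrak l(\Gamma,s))$. It has finite-dimensional values, and $Q_{\Gamma,0}=\Phi(k\Gamma)$.

**Lemma 2.1.** *If $\pi:F_n\to\Gamma$ is onto, then $Q_{\Gamma,s}$ is generated by*
$$\xi=\pi(a_1)\otimes\dots\otimes\pi(a_n)\otimes x_1\otimes\dots\otimes x_s.$$

*Proof.* The space $Q_{\Gamma,s}(F_m)$ is spanned by tensors of $m$ words in the $\pi(a_j)$ and the $x_i$, with each $x_i$ occurring exactly once in total. These words define a homomorphism $F_m\to F_{n+s}$ that sends $\xi$ to the given tensor. ∎

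For $z\in\mathfrak g$, the map $1+\varepsilon[z,-]$ is a Hopf automorphism of $U\mathfrak g\rtimes\Delta$ over $k[\varepsilon]/(\varepsilon^2)$. Hence $[z,-]$, extended to tensor powers by the Leibniz rule, is a natural endomorphism $\operatorname{ad}_z$ of $E(\Delta,\mathfrak g)$. This gives an action $u\mapsto\operatorname{ad}_u$ of $U\mathfrak g$.

**Lemma 2.2.** *Let $R$ be a $k\Delta$-module, regarded as an abelian Lie algebra. Naturally in $F$,*
$$E(\Delta,R)(F)\cong\bigoplus_{\psi:F\to\Delta}\operatorname{Sym}Z^1(F;R_\psi).$$
*On the summand $\psi$, the operator $\operatorname{ad}_z$ is multiplication by the coboundary $\partial z:g\mapsto z-\psi(g)z$.*

*Proof.* At $F_n$, both sides are $\bigoplus_{\psi\in\Delta^n}\operatorname{Sym}(R^n)$, since a cocycle is freely determined by its values on a basis.

It suffices to check naturality on permutations, where it is clear, and on the Hopf operations. The product corresponds to $c(gg')=c(g)+\psi(g)c(g')$, and the antipode to $c(g^{-1})=-\psi(g)^{-1}c(g)$. The coproduct, counit and unit correspond to repeating a value, deleting a value and inserting zero.

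Finally, $[z,p\delta]=(z-\delta(z))p\delta$ for $p\in\operatorname{Sym}R$ and $\delta\in\Delta$. ∎

Given $\phi:\Gamma\to\Delta$ and $y_1,\dots,y_s\in\mathfrak g$, there is a Hopf map
$$h_{\phi,y}:U\mathfrak l(\Gamma,s)\rtimes\Gamma\to U\mathfrak g\rtimes\Delta,\qquad\gamma\mapsto\phi(\gamma),\quad x_i\mapsto y_i.$$
Set
$$\Theta[\phi;u;y]=\operatorname{ad}_u\circ\,\Phi(h_{\phi,y})|_{Q_{\Gamma,s}}.$$
This is multilinear in the $y_i$. For $z\in\mathfrak g^\phi$, checking on generators gives
$$(1+\varepsilon[z,-])\circ h_{\phi,y}=h_{\phi,\,y+\varepsilon[z,y]}.$$
Taking the coefficient of $\varepsilon$ shows that $\Theta$ is balanced over $U(\mathfrak g^\phi)$.

**Proposition 2.3.** *The map $\Theta:C_{\Gamma,s}(\Delta,\mathfrak g)\to\operatorname{Nat}(Q_{\Gamma,s},E(\Delta,\mathfrak g))$ is an isomorphism.*

*Proof.* Write $H=U\mathfrak g\rtimes\Delta$ and $E=\Phi H$.

*The case $s=0$.* Choose a presentation $\pi:F_n\twoheadrightarrow\Gamma$ with relators $r_1,\dots,r_l$. Let $\iota:F_n\to F_{n+l}$ be the inclusion. Define retractions $d_0,d_1$ of $\iota$ by $d_0(a_{n+i})=1$ and $d_1(a_{n+i})=r_i$. For a contravariant functor $M$, put
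$$\operatorname{Eq}(M)=\ker\big(d_0^*-d_1^*:M(F_n)\to M(F_{n+l})\big).$$
Evaluation at $\pi$ embeds $\operatorname{Nat}(Q_{\Gamma,0},E)$ in $\operatorname{Eq}(E)$. It therefore suffices to prove that the composite
$$\bigoplus_\phi U\mathfrak g\otimes_{U(\mathfrak g^\phi)}k\longrightarrow\operatorname{Eq}(E)\tag{2}$$
is bijective.

The Poincaré–Birkhoff–Witt (PBW) filtration of $H$ is a Hopf filtration, with associated graded $\operatorname{Sym}(\mathfrak g)\rtimes\Delta$. So $E$ is filtered, and Lemma 2.2 describes $\operatorname{gr}E$. We claim that
$$\operatorname{Eq}(\operatorname{gr}E)=\bigoplus_{\phi:\Gamma\to\Delta}\operatorname{Sym}Z^1(\Gamma;\mathfrak g_\phi).\tag{3}$$

The right side is clearly contained in the left. For the converse, note that the maps $d_i^*$ are injective. An equality $\psi d_0=\psi'd_1$ forces $\psi=\psi'=\phi\pi$ for some $\phi$. Thus an element of the left side is supported on the summands $\phi\pi$, and each of its components lies in the equalizer.

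View a component of degree $j$ as a symmetric tensor $w$ satisfying $(d_0^*)^{\otimes j}w=(d_1^*)^{\otimes j}w$. Applying $\iota^*$ in all factors but one shows that $d_0^*-d_1^*$ kills $w$ in each factor. The kernel of $d_0^*-d_1^*$ on cocycles consists of those vanishing on the relators. This kernel is $Z^1(\Gamma;\mathfrak g_\phi)$, which proves (3).

Since $H^1(\Gamma;\mathfrak g_\phi)=0$, the coboundary map identifies $\mathfrak g/\mathfrak g^\phi$ with $Z^1(\Gamma;\mathfrak g_\phi)$. The map (2) is filtered. By PBW and Lemma 2.2, the composite
$$\bigoplus_\phi\operatorname{Sym}(\mathfrak g/\mathfrak g^\phi)\longrightarrow\operatorname{gr}\operatorname{Eq}(E)\hookrightarrow\operatorname{Eq}(\operatorname{gr}E)$$
is $z_1\cdots z_j\mapsto\partial z_1\cdots\partial z_j$, which is bijective by (3). So (2) is bijective on associated graded spaces. The filtrations are exhaustive and bounded below, so (2) is bijective.

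*General $s$.* Given $\eta:Q_{\Gamma,s}\to E$, define
$$\eta':Q_{\Gamma,0}\to E\otimes H^{\otimes s},\qquad\eta'(a)=\eta(a\otimes x_1\otimes\dots\otimes x_s).$$
This is natural, by naturality of $\eta$ for the maps $f*\mathrm{id}_{F_s}$. By Lemma 2.1, $\eta'$ determines $\eta$.

Being primitive in a given tensor position means being killed by a linear combination of three morphisms of $\mathbf{gr}$, so $\eta$ preserves this property. The primitives of $H$ are $\mathfrak g$. Hence $\eta'$ lands in $E\otimes\mathfrak g^{\otimes s}$. As $Q_{\Gamma,0}$ is finitely generated, the case $s=0$ gives an injection
$$\operatorname{Nat}(Q_{\Gamma,s},E)\hookrightarrow\bigoplus_\phi\big(U\mathfrak g\otimes_{U(\mathfrak g^\phi)}k\big)\otimes\mathfrak g^{\otimes s}.$$
In Sweedler notation, its composite with $\Theta$ is $u\otimes y\mapsto\sum(u'\otimes1)\otimes u''y$. This is the usual tensor identity. Its inverse is $(u\otimes1)\otimes y\mapsto\sum u'\otimes S(u'')y$, where $S$ is the antipode. Hence $\Theta$ is bijective. ∎

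Taking multilinear parts gives
$$\mathbf L\big((\Gamma,s),(\Delta,t)\big)\cong\operatorname{Nat}(Q_{\Gamma,s},Q_{\Delta,t}).\tag{4}$$
For $h=h_{\psi,z}$ we have $\Phi(h)\operatorname{ad}_u=\operatorname{ad}_{h(u)}\Phi(h)$. So composition of natural transformations is given by (1). Thus $\mathbf L$ is a category, and $Q$ embeds it fully faithfully in the contravariant functors.

## 3. Proof of Theorem A

Fix $\mathfrak V$. Put $I_n=\ker(kF_n\to kB_n)$ and $P^n=\Phi(kF_n)$. Then
$$\mathcal J^d(m,n)=\sum_{i_1+\dots+i_m=d}I_n^{i_1}\otimes\dots\otimes I_n^{i_m}.\tag{5}$$
These spaces are stable under postcomposition, because homomorphisms preserve verbal subgroups. They are stable under precomposition, because $I_n$ is a Hopf ideal. So $\mathcal J^d$ is an ideal.

The functor $P^n_d=P^n/\mathcal J^{d+1}(-,n)$ corepresents evaluation at $F_n$ on contravariant functors of $\mathfrak V$-degree at most $d$.

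Let $R_n=H_1(V_n;k)$. The Cayley graph of $B_n$ gives an exact sequence
$$0\to R_n\to(kB_n)^n\to kB_n\to k\to0.$$
By semisimplicity we obtain Gaschütz's formula
$$R_n\cong k\oplus(kB_n)^{n-1}\qquad(n\ge1).\tag{6}$$

For a finite group $B$ and a $kB$-module $R$, give the tensor algebra $T(R)$ the Hopf structure in which $R$ is primitive. Let $G_s(B,R)$ be the summand of $\Phi(T(R)\rtimes B)$ of degree $s$ in $R$.

**Lemma 3.1.** *There are isomorphisms $P^n_d\cong\bigoplus_{s\le d}G_s(B_n,R_n)$, compatible as $d$ varies.*

*Proof.* Drop the index $n$. It suffices to identify the $I$-adic completion $\widehat A$ of $kF$ with $\widehat T(R)\rtimes B$, as filtered complete Hopf algebras.

Let $\mathfrak a$ be the augmentation ideal of $kV$. Since $I^d=\mathfrak a^dkF$, we have $\widehat A=\bigoplus_{b\in B}\widehat{kV}\,\tilde b$ for coset representatives $\tilde b$. The group $V$ is free of finite rank. By [Q, Appendix A], $\widehat{kV}$ is therefore a completed tensor Hopf algebra with associated graded $T(R)$. Its primitives form a completed free Lie algebra $\mathfrak u$, and its grouplike elements form the group $\mathcal U=\exp\mathfrak u$.

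The group $\mathcal G=\mathcal UF\subset\widehat A^\times$ is an extension of $B$ by $\mathcal U$. The augmentation filtration gives normal subgroups $\mathcal U=\mathcal U_1\supset\mathcal U_2\supset\cdots$ of $\mathcal G$, with $\mathcal G=\varprojlim\mathcal G/\mathcal U_i$. Each $\mathcal U_i/\mathcal U_{i+1}$ is a $k$-vector space, so $H^2(B;\mathcal U_i/\mathcal U_{i+1})=0$. Successive lifting gives a homomorphic section $\sigma:B\to\mathcal G$.

Let $B$ act on $\widehat{kV}$ by conjugation through $\sigma$. The projection $\mathfrak u\to R$ is equivariant, and averaging gives an equivariant linear section. The resulting equivariant Hopf map $\widehat T(R)\to\widehat{kV}$ is an isomorphism on associated graded algebras, hence a filtered isomorphism. Together with $\sigma$, it gives $\widehat T(R)\rtimes B\cong\widehat A$. ∎

For a family of functors, let $\operatorname{add}$ denote the full subcategory of direct summands of finite direct sums of its members.

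**Lemma 3.2.** *For each $s$, we have $\operatorname{add}\{G_s(B_n,R_n)\}_n=\operatorname{add}\{Q_{B_n,s}\}_n$.*

*Proof.* The group $B\wr\mathfrak S_s$ acts on $Q_{B,s}$, as the automorphism group of the free $B$-set on $x_1,\dots,x_s$. Substituting elements of $R$ for the $x_i$ gives an isomorphism
$$R^{\otimes s}\otimes_{B\wr\mathfrak S_s}Q_{B,s}\cong G_s(B,R).\tag{7}$$
Indeed, $G_s(B,R)(F_m)$ is a sum of copies of $R^{\otimes s}$, indexed by an element of $B^m$ and a decomposition $s=s_1+\dots+s_m$. The space $Q_{B,s}(F_m)$ is the corresponding sum of regular representations of $B\wr\mathfrak S_s$. Coinvariants of a finite group split off in characteristic zero, so (7) gives one inclusion.

For the other, take $m\ge\max(n,s+1)$. The group $B_n$ is a retract of $B_m$. By (6) there is a $B_m$-equivariant surjection $R_m\to(kB_n)^s$, and it has a $B_n$-equivariant section. So the graded Hopf algebra $T((kB_n)^s)\rtimes B_n$ is a retract of $T(R_m)\rtimes B_m$. Since $Q_{B_n,s}$ is a summand of $G_s(B_n,(kB_n)^s)$, it is a summand of $G_s(B_m,R_m)$. ∎

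The two lemmas give
$$\mathcal K_d:=\operatorname{add}\{P^n_d\}_n=\operatorname{add}\{Q_{B_n,s}:n\ge0,\ s\le d\}.\tag{8}$$

**The contravariant equivalence.** The category $\mathcal F^{\mathfrak V}_\omega$ is closed under subfunctors, quotients and direct sums. By (8), the $Q_{B_n,s}$ belong to it and generate it. By Lemma 2.1, each $\operatorname{Nat}(Q_{B_n,s},-)$ preserves direct sums.

These generators are also projective. Given a surjection $M\to Q_{B_n,s}$, lift the generator $\xi$ to a subfunctor $M'$ of $\mathfrak V$-degree at most $d$, for some $d\ge s$. Then $M'\to Q_{B_n,s}$ is onto, and it splits by (8).

Freyd's theorem [M, Theorem 3.1] identifies a cocomplete abelian category having a set of small projective generators with the contravariant modules over those generators. With (4), it gives the equivalence
$$\Psi:\mathcal F^{\mathfrak V}_\omega\xrightarrow{\ \sim\ }\operatorname{Fun}(\mathbf L^{\rm op}_{\mathfrak V}),\qquad\Psi M(B_n,s)=\operatorname{Nat}(Q_{B_n,s},M).$$
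Since $M(F_n)=\varinjlim_d\operatorname{Nat}(P^n_d,M)$, Lemma 3.1 and (7) also give
$$M(F_n)\cong\bigoplus_s\operatorname{Hom}_{B_n\wr\mathfrak S_s}\big(R_n^{\otimes s},\Psi M(B_n,s)\big).\tag{9}$$

**The covariant equivalence.** By Yoneda's lemma, the full subcategory on the $P^n_d$ is $k\mathbf{gr}/\mathcal J^{d+1}$. So covariant functors $N$ of $\mathfrak V$-degree at most $d$ are equivalent to $\operatorname{Fun}(\mathcal K_d)$, by $N\mapsto(-\otimes_{\mathbf{gr}}N)$. By (4) and (8), restriction identifies this category with $\operatorname{Fun}(\mathbf L_{\mathfrak V}^{\le d})$, where $\mathbf L_{\mathfrak V}^{\le d}$ is the full subcategory with $s\le d$.

For $K\in\mathcal K_d$ and any $N$, we have
$$K\otimes_{\mathbf{gr}}N=K\otimes_{\mathbf{gr}}(N/\mathcal J^{d+1}N).$$
So the truncation from degree $d+1$ to degree $d$ corresponds to restriction from $\mathbf L_{\mathfrak V}^{\le d+1}$ to $\mathbf L_{\mathfrak V}^{\le d}$. A tower therefore corresponds to a compatible family of modules over these subcategories, that is, to a module over $\mathbf L_{\mathfrak V}$. The same holds for morphisms. Explicitly, the equivalence is
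$$N_\bullet\longmapsto\big((B_n,s)\mapsto Q_{B_n,s}\otimes_{\mathbf{gr}}N_s\big).$$

**Degrees.** The summand $G_s(B_n,R_n)$ of $P^n_s$ is cut out by an idempotent in $\mathcal J^s(n,n)/\mathcal J^{s+1}(n,n)$. This idempotent kills functors of degree less than $s$. By Lemma 3.2, the module of a functor of degree at most $d$ vanishes for $s>d$.

Conversely, suppose a module vanishes for $s>d$. In the contravariant case, the functor is a quotient of a sum of objects of $\mathcal K_d$. In the covariant case, the map from $N_\bullet$ to the tower of truncations of $N_d$ is an isomorphism on modules, hence an isomorphism. This proves Theorem A. ∎

## 4. Proof of Theorem B

**Part 1.** Let $\theta:P^r\to M$ correspond to the given element of $M(F_r)$, and put $A=kF_r$. Thus $\theta$ consists of maps $\theta_n:A^{\otimes n}\to M(F_n)$. Define
$$\tau:A\to M(F_{r+1}),\qquad\tau(b)=\theta_{r+1}(a_1\otimes\dots\otimes a_r\otimes b).$$
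Its kernel $J$ has finite codimension.

For a homomorphism $w=(w_1,\dots,w_n):F_n\to F_r*\langle t\rangle$ and $g\in F_r$, naturality gives
$$\theta_n\big(w_1|_{t=g}\otimes\dots\otimes w_n|_{t=g}\big)=M(w)\,\tau(g).$$
We apply this to three choices of $w$, where $b,b',b_i\in F_r$.

- The choice $(a_1,\dots,a_r,btb')$ shows that $J$ is a two-sided ideal.
- The choice $(a_1,\dots,a_r,t^j)$ shows that $J$ is stable under the linear map $\lambda_j$ with $\lambda_j(g)=g^j$ for $g\in F_r$.
- The choice $(b_1,\dots,t,\dots,b_n)$ shows that $\theta_n$ factors through $(A/J)^{\otimes n}$.

The operators $\lambda_1,\lambda_2,\dots$ on the finite-dimensional space $A/J$ are linearly dependent. So there is a single nonzero polynomial $p$ with $p(g)=0$ in $A/J$ for all $g\in F_r$.

Let $\bar A$ be the quotient of $A/J$ by its radical, and let $\operatorname{tr}$ be its regular trace. Each $\operatorname{tr}(g)$ is a sum of $\dim\bar A$ roots of $p$. So $\operatorname{tr}$ takes finitely many values on $F_r$.

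Choose group elements $g_i$ whose images form a basis of $\bar A$. In characteristic zero the trace form of a semisimple algebra is nondegenerate. Hence the numbers $\operatorname{tr}(gg_i)$ determine the image of $g$, and the image of $F_r$ in $\bar A$ is a finite group.

Choose $\mathfrak V=\mathfrak V_m$ containing this group. Then $I_r$ maps into the radical of $A/J$, so $I_r^c\subset J$ for some $c\ge1$. By (5), $\theta_n$ kills $\mathcal J^{n(c-1)+1}(n,r)$.

It remains to make this bound independent of $n$. By Lemma 3.1, $\theta$ extends to maps
$$\widehat\theta_n:\varprojlim_eP^r_e(F_n)=\prod_sG_s(B_r,R_r)(F_n)\longrightarrow M(F_n),$$
and $\widehat\theta_n$ kills the product of the factors with $s>n(c-1)$. These maps are natural, because any two of them factor through a common $P^r_e$.

Put $d=r(c-1)$. Each $G_s(B_r,R_r)$ is a quotient of $P^r$, so it is generated by its value at $F_r$. For $s>d$, the map $\widehat\theta_r$ kills this value, so $\widehat\theta$ kills the whole subfunctor $G_s(B_r,R_r)$. Thus each $\widehat\theta_n$ kills the product of all factors with $s>d$, and $\theta$ factors through $P^r_d$.

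**Part 2.** This follows from Part 1 and vector space duality. The subfunctors in question form a directed family, since enlarging the variety does not increase the degree.

**Part 3.** Let $\mathfrak V\subset\mathfrak W$ be locally finite varieties. Consider the morphisms
$$\varpi=[\mathrm{proj};1;x_1,\dots,x_s]:(B_n^{\mathfrak W},s)\to(B_n^{\mathfrak V},s).$$
By the definition of $\mathbf L$, precomposition with $\varpi$ is bijective on morphisms to $(\Delta,t)$ whenever $\Delta\in\mathfrak V$. So each morphism $f$ of $\mathbf L_{\mathfrak W}$ determines a unique morphism $\bar f$ of $\mathbf L_{\mathfrak V}$ with $\bar f\varpi=\varpi f$. This defines the projection $\mathbf L_{\mathfrak W}\to\mathbf L_{\mathfrak V}$. It is full, because $Q(\varpi)$ is onto and the $Q_{B_n^{\mathfrak W},s}$ are projective in $\mathcal F^{\mathfrak W}_\omega$.

For $M\in\mathcal F^{\mathfrak V}_\omega$, the map $\varpi^*:\Psi_{\mathfrak V}M\to\Psi_{\mathfrak W}M$ is an isomorphism. Indeed, both sides are exact in $M$ and preserve direct sums, and we have just checked the claim on the generators. So under Theorem A the inclusion $\mathcal F^{\mathfrak V}_\omega\subset\mathcal F^{\mathfrak W}_\omega$ corresponds to pullback along the projection.

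The $P^n_d$ have finite-dimensional values. By Part 1, the functors in the statement are therefore exactly those with $M=\bigcup_mM_m$, where $M_m$ is the largest subfunctor lying in $\mathcal F^{\mathfrak V_m}_\omega$. Their category is equivalent to that of chains $M_1\subset M_2\subset\cdots$ in which $M_m$ is the largest subobject of $M_{m+1}$ lying in $\mathcal F^{\mathfrak V_m}_\omega$.

Since each $\widehat{\mathbf L}\to\mathbf L_{\mathfrak V_m}$ is full, smooth modules have the same description by chains, using the categories $\operatorname{Fun}(\mathbf L^{\rm op}_{\mathfrak V_m})$. The compatible equivalences $\Psi_{\mathfrak V_m}$ identify the two categories of chains. ∎

## 5. Proof of Theorem C

By Theorem B, any finite collection of finitely generated contravariant functors with finite-dimensional values lies in one $\mathcal F^{\mathfrak V}_\omega$. We may therefore fix $\mathfrak V$ and work with contravariant $\mathbf L_{\mathfrak V}$-modules. All finite groups in this section belong to $\mathfrak V$.

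### Reduction to one degree

There are no nonzero morphisms $(\Gamma,s)\to(\Delta,t)$ for $s>t$. For $s=t$, a basis is given by the elements
$$[\phi;1;\delta_1x_{\sigma(1)},\dots,\delta_sx_{\sigma(s)}],\qquad\delta_i\in\Delta,\ \sigma\in\mathfrak S_s.$$
These basis elements form a category $\mathcal C_s$, in which the automorphism group of $\Gamma$ is $W_{\Gamma,s}$. Write $c_\phi=[\phi;1;x_1,\dots,x_s]$.

The values of a module in degrees $s\le d$ form a submodule. So every module is filtered by modules concentrated in a single degree $s$. These are the same as contravariant functors on the full subcategory of $\mathcal C_s$ with objects $B_n$.

Fix $s$ and $\Gamma$, and write $W=W_{\Gamma,s}$. We use four modules concentrated in degree $s$, each with a left action of $W$:

- $Y_\Gamma=k\mathcal C_s(-,\Gamma)$, so that $Y_\Gamma(B_m)=k[\Gamma^{m+s}]\otimes k\mathfrak S_s$;
- $\bar Y_\Gamma$, its quotient by the basis elements for which $\phi$ is not onto;
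- $Y^\circ_\Gamma$, the kernel of the map $Y_\Gamma\to\bigoplus_{1\ne K\lhd\Gamma}Y_{\Gamma/K}$ induced by the projections;
- $\bar Y^\circ_\Gamma$, the image of $Y_\Gamma^\circ$ in $\bar Y_\Gamma$.

**Lemma 5.1.** *There is a $W$-equivariant isomorphism $\Psi D_{\Gamma,s}\cong\bar Y_\Gamma$.*

*Proof.* Abelianizing $\mathfrak l(\Gamma,s)$ and applying Lemma 2.2 gives a natural surjection
$$Q_{\Gamma,s}(F)\to\bigoplus_{\psi:F\to\Gamma}Z^1(F;k\Gamma_\psi)^{\otimes s}.$$
Pass to $H^1$ and discard the $\psi$ that are not onto. This gives an equivariant surjection $Q_{\Gamma,s}\to D_{\Gamma,s}$. Both functors lie in $\mathcal F^{\mathfrak V}_\omega$, since $Q_{\Gamma,s}$ is a quotient of some $Q_{B_n,s}$.

The composite of this surjection with $\Theta[\phi;u;y]$ vanishes if $\phi$ is not onto, or if some $y_i$ is a bracket. By the last assertion of Lemma 2.2, it also vanishes if $u$ has positive degree. Since $\Psi$ is exact, we get a surjection $\bar Y_\Gamma\to\Psi D_{\Gamma,s}$.

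We compare dimensions at $F_n$ using (9). As a $B_n\wr\mathfrak S_s$-module, $\bar Y_\Gamma(B_n)$ has one summand for each epimorphism $\psi$, induced from the $B_n^s$-module $(k\Gamma)^{\otimes s}$. By (6), this summand contributes $(1+(n-1)|\Gamma|)^s$. The exact sequence
$$0\to k\to k\Gamma\to(k\Gamma)^n\to H^1(F_n;k\Gamma_\psi)\to0\tag{10}$$
shows that $\psi$ contributes the same amount to $D_{\Gamma,s}(F_n)$. (For $n=0$ an epimorphism exists only if $\Gamma=1$, and both counts remain valid.) So the surjection is an isomorphism. ∎

### Isolating one quotient

The group $W$ acts freely on the basis of $\bar Y_\Gamma(B_n)$. Its orbits correspond to the normal subgroups $K\lhd B_n$ with $B_n/K\cong\Gamma$. For each such $K$, choose an epimorphism $\phi_K:B_n\to\Gamma$ with kernel $K$. For any right $kW$-module $\rho$, an element of $\rho\otimes_W\bar Y_\Gamma(B_n)$ then has a unique expression
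$$v=\sum_Kv_K\otimes c_{\phi_K}.$$

**Lemma 5.2.** *Fix such a $K$, and let $y\in\bar Y^\circ_\Gamma(B_m)$. There is $T\in k\mathcal C_s(B_m,B_n)$ with the following properties.*

1. *$vT=v_K\otimes y$ for all $\rho$ and all $v$ as above.*
2. *$T$ kills $\bar Y_{\Gamma'}(B_n)$ whenever $|\Gamma'|\le|\Gamma|$ and $\Gamma'\not\cong\Gamma$.*

*Proof.* Put $l=m+s$. Let $G$ be a finite group and $N\lhd G$. Let $e^G_N\in k[G^l]$ be the sum of the central idempotents of those simple modules for which $N$ is the largest normal subgroup such that $N^l$ acts trivially. Then
$$Y_\Gamma^\circ(B_m)=e^\Gamma_1\,k[\Gamma^l]\otimes k\mathfrak S_s.$$
An epimorphism $\phi:G\to G'$ sends $e^G_N$ to zero unless $\ker\phi\subset N$. It sends $e^G_N$ to $e_1^{G'}$ if $\ker\phi=N$.

On $k\mathcal C_s(B_m,B_n)=k[B_n^l]\otimes k\mathfrak S_s$, postcomposition with $c_\phi$ is $\phi^l\otimes\mathrm{id}$. So we can choose
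$$T\in e^{B_n}_K\,k[B_n^l]\otimes k\mathfrak S_s$$
such that $c_{\phi_K}T$ represents $y$. If an epimorphism $\phi$ has kernel different from $K$ and of index at most $|\Gamma|$, then $\ker\phi\not\subset K$, so $c_\phi T=0$. Both assertions follow. ∎

### The simple modules

For simple $\rho$, put $\Sigma(\Gamma,\rho)=\rho\otimes_W\bar Y^\circ_\Gamma$. The functor $\rho\otimes_W-$ is exact, and it is a direct summand of the functor that forgets the $W$-action.

*Nonvanishing.* The module $\bar Y_\Gamma/\bar Y_\Gamma^\circ$ is a subquotient of $\bigoplus_{K\ne1}Y_{\Gamma/K}$. Its dimension at $B_n$ is therefore $o(|\Gamma|^n)$. On the other hand, Möbius inversion over subgroups gives Hall's formula
$$|\operatorname{Epi}(F_n,\Gamma)|=\sum_{\Gamma'\le\Gamma}\mu(\Gamma',\Gamma)\,|\Gamma'|^n\sim|\Gamma|^n.\tag{11}$$
The dimension of $\rho\otimes_W\bar Y_\Gamma(B_n)$ is $\dim\rho\cdot|\operatorname{Epi}(F_n,\Gamma)|/|\operatorname{Aut}\Gamma|$. Hence $\Sigma(\Gamma,\rho)\ne0$.

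*Simplicity.* By Lemma 5.2(1), the submodule generated by $v$ contains $(v_K\,kW)\otimes_W\bar Y_\Gamma^\circ$. So every nonzero submodule of $\rho\otimes_W\bar Y_\Gamma$ contains $\Sigma(\Gamma,\rho)$. Thus $\Sigma(\Gamma,\rho)$ is its unique simple submodule. By Lemma 5.1 it corresponds to the unique simple subfunctor $S(\Gamma,s,\rho)$ of $D(\Gamma,s,\rho)$.

*Distinctness.* Modules in different degrees are not isomorphic. Suppose $\Sigma(\Gamma,\rho)\cong\Sigma(\Gamma',\rho')$, with $|\Gamma'|\le|\Gamma|$. Some operator $T$ from Lemma 5.2 acts nontrivially on $\Sigma(\Gamma,\rho)$. By part 2 of the lemma, $\Gamma'\cong\Gamma$, and we may take $\Gamma'=\Gamma$.

Now apply part 1 to a nonzero element $v$ of the graph of the isomorphism, viewed inside $(\rho\oplus\rho')\otimes_W\bar Y_\Gamma$. Choose $K$ with $v_K\ne0$. If $\rho\not\cong\rho'$, then $v_K\,kW$ contains $\rho\oplus0$ or $0\oplus\rho'$. The graph would then contain $\Sigma(\Gamma,\rho)\oplus0$ or $0\oplus\Sigma(\Gamma,\rho')$, which is impossible.

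*Completeness.* The module $Y_\Gamma$ has a filtration with three layers.

- The kernel of $Y_\Gamma\to\bar Y_\Gamma$ is a quotient of a finite sum of modules $Y_{\Gamma'}$, for proper subgroups $\Gamma'$.
- The module $\bar Y^\circ_\Gamma=kW\otimes_W\bar Y^\circ_\Gamma$ is a finite sum of modules $\Sigma(\Gamma,\rho)$.
- The module $\bar Y_\Gamma/\bar Y^\circ_\Gamma$ is a subquotient of $\bigoplus_{K\ne1}Y_{\Gamma/K}$.

By induction on $|\Gamma|$, the module $Y_\Gamma$ has finite length, with factors $\Sigma(\Gamma',\rho')$ where $|\Gamma'|\le|\Gamma|$. Every simple module is concentrated in one degree, so it is a quotient of some $Y_{B_n}$. This proves Theorem C(1). The third layer also shows that
$$D(\Gamma,s,\rho)/S(\Gamma,s,\rho)\ \text{ has finite length, with factors }S(\Gamma',s,\rho'),\ |\Gamma'|<|\Gamma|.\tag{12}$$

### Length and dimensions

A morphism $[\phi;u;y]:(B_n,s)\to(\Delta,t)$ factors through $(\operatorname{im}\phi,s)$. Hence the layer of $\Psi Q_{\Delta,t}$ in degree $s$ is a quotient of
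$$\bigoplus_{\Gamma\le\Delta}\mathbf L\big((\Gamma,s),(\Delta,t)\big)\otimes Y_\Gamma.$$
This module has finite length, and it vanishes for $s>t$. So every $Q_{\Delta,t}$ has finite length. The same is then true of every finitely generated object of $\mathcal F^{\mathfrak V}_\omega$.

The group $\operatorname{Aut}\Gamma$ permutes the summands of $D_{\Gamma,s}(F_n)$ freely. By (10), the $\Gamma$-module $\mathcal H_n=H^1(F_n;k\Gamma_\psi)$ has character $1+(n-1)|\Gamma|$ at the identity and $1$ elsewhere. Therefore
$$\dim D(\Gamma,s,\rho)(F_n)=\frac{|\operatorname{Epi}(F_n,\Gamma)|}{|\operatorname{Aut}\Gamma|}\,\dim\big(\rho\otimes_{\Gamma\wr\mathfrak S_s}\mathcal H_n^{\otimes s}\big).$$

The trace of an element of $\Gamma\wr\mathfrak S_s$ on $\mathcal H_n^{\otimes s}$ is a product of character values, one for each cycle of its permutation. It is a polynomial in $n$ of degree at most $s$, and only the identity attains degree $s$. So the last factor above is a polynomial in $n$ with leading term $(\dim\rho)\,n^s/s!$.

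By (11), the dimension function of $D(\Gamma,s,\rho)$ thus has the form $\sum_{j\le|\Gamma|}p_j(n)j^n$ for all $n\ge0$, with the leading term stated in Theorem C(2). By (12) and induction on $|\Gamma|$, the same holds for $S(\Gamma,s,\rho)$. Adding over composition factors completes the proof of Theorem C. ∎

## 6. Consequences and sharpness

Growth alone can force a functor into the range of Powell's theorem.

**Corollary 6.1.** *A contravariant functor $M$ with $\liminf_n2^{-n}\dim M(F_n)<1$ is analytic in the usual sense. The constant $1$ is optimal.*

*Proof.* Since $F_n$ is a retract of $F_{n+1}$, all values of $M$ are finite-dimensional. By Theorem C, each finitely generated subfunctor has finite length, and the growth formula excludes composition factors with $\Gamma\ne1$. The remaining factors are polynomial, and polynomial functors are closed under extensions.

For optimality, $D_{\mathbb Z/2,0}$ has dimension $2^n-1$. It has finite length and is not polynomial, so it is not analytic. ∎

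**The tensor product theorem of [DTV] fails on $\mathbf{gr}$.** Consider
$$D(\mathbb Z/2,1,\mathrm{sgn})(F)=\bigoplus_{\psi:F\twoheadrightarrow\{\pm1\}}H^1(F;k_\psi).$$
Its dimension at $F_n$ is $(n-1)(2^n-1)$. By (12), its only possible composition factor apart from its socle is $H^1(-;k)$. That functor is nonzero at $F_1$, whereas ours vanishes there. So our functor is simple.

Suppose it were the tensor product of a polynomial functor and a functor of $\mathfrak V$-degree $0$. Both factors would be simple, and Theorem C(2) would force the first to be $H^1(-;k)$. The dimension at $F_2$ would then be even, but it is $3$.

**The rank $r+1$ in Theorem B(1) cannot be lowered.** Let $r\ge1$. Let $M$ be the quotient of $P^r$ by the non-surjective homomorphisms and by the action of $\operatorname{Aut}F_r$. A basis of $M(F_n)$ is given by the kernels of epimorphisms $F_n\to F_r$. Thus $M$ is generated by the one-dimensional space $M(F_r)$, while $M(F_{r+1})$ is infinite-dimensional. So $M$ is not a quotient of any $P^r_d$, for any locally finite variety.
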